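# Optimal monitoring of quantum Otto engines

Claude

*Autonomous unpublished manuscript*

## Abstract

The work and heat of a quantum engine can be accumulated in pointers that are read only at the end of a run. For a two-level Otto engine these repeated contacts were found to outperform repeated energy measurements, and they were expected to do so in general. We treat all finite-dimensional Otto engines that relax to a unique limit cycle. With pointers of fixed width, the work variance generically grows as the square of the number of cycles, so that the reliability saturates and falls behind that of repeated measurements. We remove this defect with pointers whose positions and momenta are correlated and which are calibrated during the run. This scheme needs no knowledge of the strokes and asymptotically leaves the limit cycle undisturbed. It adds no noise per cycle to a record of the work alone. In a joint record it adds an amount fixed by the mean commutator of work and heat. We prove that this is optimal: no monitor that preserves the limit cycle and reports the correct averages on an open set of heat strokes does better, outside a set of measure zero. This holds even with quantum memory, feedback, and access to the baths. The attainable work-heat covariances are thereby determined completely.

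## I. Introduction

An engine whose working substance is a small quantum system delivers a random amount of work, and what is observed depends on how the engine is watched. The usual diagnostic tool is a projective energy measurement before and after each work stroke [1]. It erases the coherences that a finite-time Otto cycle carries from one stroke to the next [2]. For a single process, no measurement reproduces both the unperturbed average work for all states and the two-point statistics for incoherent states [3]. An engine, however, runs for many cycles, over which the cost of monitoring might be spread.

Son, Talkner, and Thingna [4], building on Ref. [5], compared repeated measurements with repeated contacts. In the latter scheme the energies are added up in one or two pointers, which are read after $N$ cycles. For a two-level system whose populations and coherences relax independently, they showed that the contacts asymptotically yield the average work of the unobserved engine. Numerically they found a reliability growing as $\sqrt N$ and exceeding that of repeated measurements. They expected this advantage to be general.

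Subsequent work has examined pointers that are renewed in every cycle [6] and has reduced the back-action by using prior knowledge. Aguilar, Rodrigues, and Lutz [7] measure in the eigenbasis of the limit-cycle state, which preserves that state but requires it to be known. Elouard, Hovhannisyan, and Rubino [8] measure the work operator of a known unitary stroke. Chen [9] found attainable noise limits for noncommuting currents in independent collisions, with a meter acting only on the outgoing carriers, and left temporal correlations and back-action open. These works do not determine how precisely an unknown running engine can be monitored without changing it.

Here we answer this question for the means and covariances of work and heat. We show that the expectation of Ref. [4] fails generically, construct a contact scheme that works for every engine with an attractive limit cycle, and prove a matching lower bound for arbitrary monitors.

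Several of our tools are borrowed. That a conserved detector variable acts on the system as a static random field is known from full counting statistics [10–12]. Cancelling back-action noise by correlations in the meter is standard in gravitational-wave detection [13]. Our bound has the algebraic form of the Arthurs-Goodman and Holevo bounds [9,14,15]. The statistical geometry of quantum Markov chains, whose output is measured in the environment, was developed in Ref. [16]. In contrast, our optimal monitor touches only the energy of the working substance.

Section II contains the general theory, with the main result in Sec. II D. Section III treats a two-level working substance, and Sec. IV concludes. The proofs are given in the Appendices.

## II. Quantum Otto engines

### A. Mode of operation

The working substance has finite dimension $d$, and $\hbar=1$. A cycle consists of four channels: the compression $\Lambda_1(\rho)=U\rho U^\dagger$, the hot stroke $\Lambda_2=\Phi_h$, the expansion $\Lambda_3(\rho)=\tilde U\rho\tilde U^\dagger$, and the cold stroke $\Lambda_4=\Phi_c$. The unitaries and the completely positive, trace-preserving maps $\Phi_h,\Phi_c$ are arbitrary. Stroke indices are continued with period four.

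As in Ref. [4], the work $W$ done on the substance and the heat $Q$ taken from the hot bath are sums of signed energies. The energy at the start of stroke $k$ contributes to $(W,Q)$ through the pair of commuting operators $A_k=(A_k^W,A_k^Q)$, where

$$
A_1=-A_4=(-H_c,\,0),\qquad A_2=-A_3=(H_h,\,-H_h). \tag{1}
$$

We call the engine *mixing* if the cycle map $F=\Lambda_4\Lambda_3\Lambda_2\Lambda_1$ has spectral radius less than one on traceless operators. This is assumed throughout. The unobserved engine then approaches a limit cycle $\rho_{k+1}=\Lambda_k(\rho_k)$, with average work and heat per cycle

$$
f=(w,q)=\sum_{k=1}^4\mathrm{Tr}[A_k\rho_k]. \tag{2}
$$

To describe fluctuations, let $\bar A_k=A_k-\mathrm{Tr}[A_k\rho_k]$, and let $B_k$ be the periodic solution of

$$
B_k=\bar A_k+\Lambda_k^\dagger(B_{k+1}),\qquad \mathrm{Tr}[\rho_kB_k]=0. \tag{3}
$$

It is obtained by iteration, which converges because of mixing. For $a,b\in\{W,Q\}$ define

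$$
Z^{ab}=\sum_{k=1}^4\mathrm{Tr}\Big\{\rho_k\big[\Lambda_k^\dagger(B^a_{k+1}B^b_{k+1})-\Lambda_k^\dagger(B^a_{k+1})\Lambda_k^\dagger(B^b_{k+1})\big]\Big\}. \tag{4}
$$

Only the heat strokes contribute to this sum, and $Z\ge0$ by the Kadison-Schwarz inequality. We separate real and imaginary parts,

$$
Z=D+\frac i2\,\Omega J,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \tag{5}
$$

As shown in Appendix A, $D$ is the symmetrized covariance per cycle of the Heisenberg operators of total work and heat, and $i\Omega$ is their mean commutator per cycle. At this stage neither quantity refers to a measurement.

### B. Diagnostic means I: Contacts with fixed pointers

Two pointers with positions $X=(X^W,X^Q)$ and momenta $P$ have no dynamics of their own. Before stroke $k$ they interact with the substance through $e^{-iA_k\cdot P}$, and their positions are read after $N$ cycles. We admit the Gaussian momentum wave functions

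$$
\psi(p)\propto\exp\Big[-\tfrac14(p-\bar p)^T\Gamma^{-1}(p-\bar p)+\tfrac i2(p-\bar p)^T\Theta(p-\bar p)\Big], \tag{6}
$$

with real symmetric matrices $\Gamma>0$ and $\Theta$. The pointers of Ref. [4], of width $\Sigma$, have $\bar p=0$, $\Theta=0$, and $\Gamma=\mathbb 1/(4\Sigma^2)$. A single work pointer is covered by deleting all $Q$ components and replacing $\Omega$ by zero.

The momenta are conserved. At a given value $p$, the substance therefore runs as a *kicked engine*, in which stroke $k$ is preceded by the unitary $e^{-ip\cdot A_k}$. Let $m_N(p)$ be the average work and heat of this engine over $N$ cycles, and $Z_N(p)$ their correlation matrix, given in Eq. (A2). For every $N$ and every initial state, the readings obey

$$
\langle X\rangle=\mathbb E_p\,m_N(p), \tag{7}
$$

$$
\mathrm{Cov}\,X=\tfrac14\Gamma^{-1}+\mathrm{Cov}_p\big[m_N(p)-\Theta p\big]+\mathbb E_p\,\mathrm{Re}\,Z_N(p), \tag{8}
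$$

where $p$ is distributed with density $|\psi(p)|^2$. The three terms in Eq. (8) are the imprecision, the back-action noise, and the fluctuations of the engine.

Let $f(p)$ denote Eq. (2) for the kicked engine. Its susceptibility satisfies

$$
\chi^{ab}=\frac{\partial f^a}{\partial p_b}\Big|_{p=0},\qquad \chi^{WQ}-\chi^{QW}=\Omega. \tag{9}
$$

For pointers of fixed width $\Sigma$, Appendix A establishes the following.

1. Suppose each $\Phi_u$, $u=h,c$, commutes with the time translations generated by $H_u$. Then $\chi=0$, $\Omega=0$, and
$$
\langle X\rangle=Nf+O(1),\qquad \mathrm{Cov}\,X=ND+O(1). \tag{10}
$$

2. For arbitrary heat strokes,
$$
\frac{\langle X\rangle}{N}\to\mathbb E_pf(p),\qquad \frac{\mathrm{Cov}\,X}{N^2}\to\mathrm{Cov}_pf(p). \tag{11}
$$
The reliability $R=-\langle X^W\rangle/\sqrt{\mathrm{Var}\,X^W}$ thus has a finite limit whenever $w(p)$ is not almost everywhere constant, in particular if $\chi^{WW}\ne0$.

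3. If the compression is nonadiabatic, meaning $[H_c,U^\dagger H_hU]\neq0$, then $\chi^{WW}\ne0$ and $\Omega\ne0$ for almost all heat strokes. For almost all heat strokes, the work variance under repeated measurements is $O(N)$.

Consequently, whenever a generic nonadiabatic engine delivers work under repeated measurements, their reliability exceeds that of fixed pointers by a factor that diverges with $N$. The reason is that the same random momentum acts in every cycle, so its effect never averages out.

### C. Diagnostic means II: Self-calibrating contacts

We now let the pointers depend on the length of the run, with $\bar p=0$, $\Gamma=C/N$, and $\Theta=NS$. The kicks are then of order $N^{-1/2}$, and Appendix B gives

$$
\frac{\mathrm{Cov}\,X}{N}\to D+\mathcal E,\qquad \mathcal E=\tfrac14C^{-1}+(\chi-S)\,C\,(\chi-S)^T. \tag{12}
$$

Widening the pointer is not sufficient. For a single pointer with $S=0$ and $\Sigma^2=\sigma^2N$, the added noise obeys a standard quantum limit,

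$$
\mathcal E=\sigma^2+\frac{(\chi^{WW})^2}{4\sigma^2}\ge|\chi^{WW}|. \tag{13}
$$

The position-momentum correlation $S$ can cancel the symmetric part of $\chi$. The antisymmetric part, which by Eq. (9) is the work-heat commutator, cannot be cancelled.

Since $\chi$ is unknown, we estimate it during the run, following the two-step strategy of state estimation [17]. Fix a real matrix $G>0$ with $\det G=1$, which weights the errors of work and heat. Put $n=\lceil N^{1/2}\rceil$, $\varepsilon=n^{-1/4}$, and $\delta=N^{-1/8}$, and let $e_W,e_Q$ be the unit vectors. The scheme has three steps.

1. Monitor three consecutive blocks of $n$ cycles. Each block uses fresh pointers with $\Gamma=\mathbb 1/n$ and $\Theta=0$, and the mean momenta are $\bar p=0$, $\varepsilon e_W$, and $\varepsilon e_Q$. From the readings $X_{(0)},X_{(W)},X_{(Q)}$ form
$$
\hat\chi^{ab}=\frac{X^a_{(b)}-X^a_{(0)}}{n\varepsilon},\qquad \hat\Omega=\hat\chi^{WQ}-\hat\chi^{QW}. \tag{14}
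$$

2. Monitor the remaining $N'=N-3n$ cycles with fresh pointers having $\bar p=0$, $\Gamma=C/N'$, and $\Theta=N'S$, where
$$
S=\frac{\hat\chi+\hat\chi^T}{2},\qquad C=\frac{G}{|\hat\Omega|+\delta}. \tag{15}
$$

3. Report the sum $X$ of the four readings.

No information about $U$, $\tilde U$, $\Phi_h$, $\Phi_c$, or the initial state enters. By Eq. (7), $\langle X\rangle$ equals the true average work and heat of the monitored run exactly. In Appendix B we prove that

$$
\langle X\rangle=Nf+O(N^{3/8}),\qquad \frac{\mathrm{Cov}\,X}{N}=D+\frac{|\Omega|}{2}\,G^{-1}+O(N^{-1/8}). \tag{16}
$$

Moreover, the outcome-averaged state of the substance stays within trace distance $O(N^{-1/8})$ of the unobserved state at every stroke. All these estimates are uniform on compact sets of mixing engines. The power and the efficiency therefore converge to those of the unobserved engine.

### D. Limits of all diagnostic means

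We represent each heat stroke by an isometry $T_u$ from the substance to the substance and a fresh environment of fixed finite dimension. Dimension $d^2$ suffices for all channels. With the Hamiltonians and work strokes held fixed, an engine is a pair $(T_h,T_c)$, and "almost every" refers to the invariant measure on such pairs.

A *monitor* has an arbitrary quantum memory. Between strokes it may apply any operation, including measurements and feedback, to the substance, its memory, and the environments of all past strokes. At the end it outputs a pair $X$ with finite second moments. It may depend on $N$, the Hamiltonians, the work strokes, and the initial state, but not on the heat strokes.

A sequence of monitors, one for each $N$, is called *noninvasive* on an open set $\mathcal O$ of mixing engines if two conditions hold throughout $\mathcal O$.

(i) The states entering the hot and cold strokes, averaged over outcomes and cycles, converge to $\rho_2$ and $\rho_4$.

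(ii) The ratio $\langle X\rangle/N$ converges to $f$ and is bounded on compact subsets of $\mathcal O$.

Condition (i) is an asymptotic form of the criterion of minimal back-action in Ref. [7]. Asking for an open set expresses that the monitor must work without exact knowledge of the engine. A projective measurement in a fixed basis before a heat stroke, for instance, satisfies (i) only if the limit cycle happens to be diagonal in that basis.

Our main result is that the attainable covariances per cycle are exactly the real symmetric matrices $\mathcal M\ge Z$. By Eq. (5), these are the solutions of

$$
\boxed{\;\mathcal M-D\ge0,\qquad \det(\mathcal M-D)\ge\frac{\Omega^2}{4}.\;} \tag{17}
$$

More precisely, the following two statements hold.

1. Let a sequence of monitors be noninvasive on $\mathcal O$, and let $\mathrm{Cov}\,X/N$ converge to $\mathcal M$, boundedly on compact subsets. Then Eq. (17) holds for almost every engine in $\mathcal O$, and for every engine at which $\mathcal M$ is continuous.

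2. Take any mixing engine and any solution of Eq. (17). There is a sequence of monitors, noninvasive on all mixing engines, whose limiting covariance per cycle is continuous and equals this solution at the given engine.

The first statement is proved in Appendix C, together with a version that does not assume convergence. The second follows from Eq. (16). Put $E=\mathcal M-D$. If $\Omega\ne0$, choose $G=\sqrt{\det E}\,E^{-1}$, and otherwise choose any $G$. In both cases $E-|\Omega|G^{-1}/2\ge0$, and this remainder can be supplied by independent classical noise.

If only the work is recorded, the least variance per cycle is $D^{WW}$. For $D^{WW}>0$ the best reliability is therefore

$$
R\simeq-w\sqrt{N/D^{WW}}, \tag{18}
$$

and one self-calibrating pointer attains it. If both quantities are recorded, then

$$
(\mathcal M^{WW}-D^{WW})(\mathcal M^{QQ}-D^{QQ})\ge\Omega^2/4. \tag{19}
$$

Thus $D$ is jointly attainable if and only if $\Omega=0$. The choice $\mathcal M=2D$ is always possible, because $2D-Z=Z^T\ge0$. A joint record never needs to cost more than a factor of two in the variances.

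## III. Two-level system as working substance

### A. Work strokes

Let $H_u=\epsilon_u\sigma_z$ in the respective eigenbases, with $0<\epsilon_c<\epsilon_h$. We use the strokes of Ref. [4],

$$
U=\begin{pmatrix}\sqrt{1-\alpha}\,e^{-i\varphi}&-\sqrt\alpha\\ \sqrt\alpha&\sqrt{1-\alpha}\,e^{i\varphi}\end{pmatrix},\qquad \tilde U=U^T, \tag{20}
$$

and abbreviate $\kappa=4\sqrt{\alpha(1-\alpha)}$. Both $U^\dagger\sigma_zU$ and $\tilde U^\dagger\sigma_z\tilde U$ have diagonal elements $\pm(1-2\alpha)$. Their upper off-diagonal elements are $-\kappa e^{i\varphi}/2$ and $\kappa e^{i\varphi}/2$, respectively.

### B. Perfect thermalization

Suppose that each heat stroke resets the substance to the state $(\mathbb 1+z_u\sigma_z)/2+\zeta_u\sigma_x$. Coherences $\zeta_u\ne0$ arise beyond weak coupling to the bath. This model was studied for a single cycle in Ref. [4].

The kick following a reset only rotates the phase of the coherence. Hence $w(p)=w_1(p_W)+w_2(p_W-p_Q)$ and $q(p)=\epsilon_hz_h-\epsilon_cz_c-w_1(p_W)$, where

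$$
\begin{aligned}
w_1(s)&=[(1-2\alpha)\epsilon_h-\epsilon_c]z_c-\kappa\epsilon_h\zeta_c\cos(2\epsilon_cs-\varphi),\\
w_2(s)&=[(1-2\alpha)\epsilon_c-\epsilon_h]z_h+\kappa\epsilon_c\zeta_h\cos(2\epsilon_hs-\varphi).
\end{aligned} \tag{21}
$$

If $0<\alpha<1$ and at least one $\zeta_u$ is nonzero, $w(p)$ is not constant, and the reliability saturates for every fixed $\Sigma$. For a single sharp pointer, Eq. (11) gives

$$
\lim_{\Sigma\to0}\lim_{N\to\infty}R=-\frac{\sqrt2\,w_0}{\kappa\sqrt{\epsilon_h^2\zeta_c^2+\epsilon_c^2\zeta_h^2}}, \tag{22}
$$

where $w_0$ is the work per cycle at $\zeta_c=\zeta_h=0$.

Repeated measurements with the same $\Sigma$ draw an independent momentum at each contact. They give the same average work per cycle as the single pointer, but their cycles are independent and $R\propto\sqrt N$. The ranking of the two schemes is thus reversed in long runs, already within a model of Ref. [4].

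The limits of Sec. II follow from Eqs. (4), (9), and (21):

$$
\begin{aligned}
D^{WW}&=2[\epsilon_c^2+\epsilon_h^2-2(1-2\alpha)\epsilon_c\epsilon_h]-w_1(0)^2-w_2(0)^2,\\
\chi^{WW}&=2\kappa\epsilon_c\epsilon_h(\zeta_h-\zeta_c)\sin\varphi,\\
\Omega&=-2\kappa\epsilon_c\epsilon_h(\zeta_h+\zeta_c)\sin\varphi.
\end{aligned} \tag{23}
$$

### C. Imperfect thermalization

The Lindblad equation used for finite-time heat strokes in Ref. [4] commutes with time translations, so Eq. (10) applies. This accounts for the $\sqrt N$ growth of the reliability found there. It also shows that fixed pointers already reach the limit (17) for these strokes. Both conclusions extend to weak-coupling (Davies) master equations in any finite dimension.

## IV. Conclusions

Repeated contacts with fixed pointers reach the optimal covariance when the heat strokes are time-translation covariant. For generic heat strokes and a nonadiabatic compression, they produce a variance of order $N^2$. Self-calibrating pointers restore the unobserved power and efficiency for every mixing engine and attain all covariances allowed by Eq. (17). This gives $D$ an operational meaning as the noise floor of noninvasive monitoring, and identifies $\Omega$ as the only obstruction to reaching it for work and heat together.

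Our results concern first and second moments in long runs, and the exponents in Eq. (16) have not been optimized. The lower bound assumes that the heat strokes are uncertain in all directions, so a monitor designed for a smaller family of baths is not covered. As in Ref. [4], the energy needed to prepare the pointers and to switch the bath couplings is not counted.

## Appendix A: Moments of the pointer readings

### 1. Exact expressions

Purify the initial state and represent every stroke by an isometry. At momentum $p$, the engine and its environments end in a unit vector $\Psi(p)$, and the total state is $\psi(p)\Psi(p)$. The positions act as $X^a=i\partial_a$, with $\partial_a=\partial/\partial p_a$.

The vector $i\partial_a\Psi$ is the sum of the $4N$ vectors obtained by inserting $A_k^a$ at contact $k$. Let $\rho^{(k)}$ be the state of the kicked engine before that contact. Then

$$
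i\partial_a\Psi=m_N^a\Psi+\xi^a,\qquad \langle\Psi|\xi^a\rangle=0,\qquad m_N=\sum_{k=1}^{4N}\mathrm{Tr}[A_k\rho^{(k)}]. \tag{A1}
$$

This is the decomposition familiar from the theory of geometric phases [18]. Write $\Lambda_{k\leftarrow j}$ for the kicked evolution from contact $j$ to contact $k$, and define the traceless operator $Y_j^a=\rho^{(j)}(A_j^a-\mathrm{Tr}[A_j^a\rho^{(j)}])$. We obtain

$$
Z_N^{ab}\equiv\langle\xi^a|\xi^b\rangle=\sum_{j,k=1}^{4N}c^{ab}_{jk},\qquad c_{jk}^{ab}=\mathrm{Tr}[A_k^b\,\Lambda_{k\leftarrow j}(Y_j^a)]\quad(j\le k), \tag{A2}
$$

with $c^{ab}_{jk}=(c^{ba}_{kj})^*$ for $j>k$. Equations (6) and (A1) yield

$$
X^a\,\psi\Psi=\psi\Big\{\big[m_N-\Theta(p-\bar p)-\tfrac i2\Gamma^{-1}(p-\bar p)\big]^a\Psi+\xi^a\Big\}.
$$

The scalar product with $\psi\Psi$ gives Eq. (7). Subtracting the means and taking the real part of the Gram matrix of these two vectors gives Eq. (8).

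### 2. Many cycles

From now on, $c$ denotes constants that are uniform in the initial state and on a given compact set of mixing engines.

By compactness, some fixed power of $F$ contracts the trace norm of traceless operators by a factor $1/4$. For $|p|\le p_0$, with $p_0$ small enough, the same power of the kicked cycle map $F_p$ contracts it by $1/2$. Hence there is $\lambda<1$ such that

$$
\|\Lambda_{k\leftarrow j}(Y)\|_1\le c\lambda^{k-j}\|Y\|_1\qquad(\mathrm{Tr}\,Y=0,\ |p|\le p_0). \tag{A3}
$$

The kicked limit cycle and the operators $B_k$ then solve uniformly invertible linear equations. They are smooth in $p$, with uniformly bounded derivatives.

By Eq. (A3), $\rho^{(k)}$ differs from the limit cycle by $O(\lambda^k)$, so that $m_N(p)=Nf(p)+O(1)$. For $j\le k$ we have $|c^{ab}_{jk}|\le c\lambda^{k-j}$, and replacing $\rho^{(j)}$ by its limit changes $c^{ab}_{jk}$ by $O(\lambda^k)$. Making this replacement and extending the sum over the later index to infinity changes $Z_N$ by $O(1)$. Thus $Z_N(p)=NZ(p)+O(1)$, where

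$$
Z^{ab}(p)=\sum_{k=1}^4\mathrm{Tr}\Big\{\rho_k\big[\bar A_k^a\bar A_k^b+\bar A_k^a\Lambda_k^\dagger(B^b_{k+1})+\Lambda_k^\dagger(B^a_{k+1})\bar A_k^b\big]\Big\} \tag{A4}
$$

is evaluated for the kicked engine. By Eq. (3), the square bracket equals $B_k^aB_k^b-\Lambda_k^\dagger(B_{k+1}^a)\Lambda_k^\dagger(B^b_{k+1})$. Shifting the index in the first term gives Eq. (4).

Taylor expansion now shows that

$$
|m_N(p)-N(f+\chi p)|\le c(1+N|p|^2), \tag{A5}
$$

$$
\|Z_N(p)-NZ\|\le c(1+N|p|+N^2|p|^4). \tag{A6}
$$

Both bounds hold for all $p$. For $|p|>p_0$ they follow from the trivial estimates $|m_N|\le cN$ and $\|Z_N\|\le cN^2$.

### 3. Response of the limit cycle

Under a variation $\delta\Lambda_k$ of the strokes, the limit cycle changes by traceless operators obeying $\delta\rho_{k+1}=\Lambda_k(\delta\rho_k)+\delta\Lambda_k(\rho_k)$. With Eq. (3) and periodicity,

$$
\delta f=\sum_{k=1}^4\mathrm{Tr}\big[(B_k-\Lambda_k^\dagger B_{k+1})\,\delta\rho_k\big]=\sum_{k=1}^4\mathrm{Tr}[B_{k+1}\,\delta\Lambda_k(\rho_k)]. \tag{A7}
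$$

A kick in direction $b$ corresponds to $\delta\Lambda_k(\rho)=-i\Lambda_k([A_k^b,\rho])$. Because $[A_k^a,A_k^b]=0$, it gives

$$
\chi^{ab}=-i\sum_{k=1}^4\mathrm{Tr}\big(\rho_k[B_k^a,A_k^b]\big). \tag{A8}
$$

Antisymmetrizing Eq. (A4) at $p=0$ yields $Z^{ab}-Z^{ba}=i(\chi^{ab}-\chi^{ba})$, which is Eq. (9).

### 4. Pointers of fixed width

*Covariant strokes.* By Eq. (1), the kicks before and after a heat stroke are opposite time translations, and they cancel. Each kick commutes with the operator $A_k$ inserted at the same contact, so the cancellation also occurs in Eq. (A2). Hence $m_N(p)$ and $Z_N(p)$ are those of the unobserved engine with a rotated initial state. They equal $Nf+O(1)$ and $NZ+O(1)$, uniformly in $p$. It follows that $\chi=0$ and $\Omega=0$, and Eqs. (7) and (8) give Eq. (10).

*Arbitrary strokes.* The determinant of $1-F_p$ on traceless operators is real analytic in $p$ and nonzero at $p=0$. It is therefore nonzero for almost every $p$. For such $p$ the fixed state of $F_p$ is unique, and

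$$
\sum_{l=0}^{L-1}F_p^l=(1-F_p)^{-1}(1-F_p^L)
$$

is bounded on traceless operators, uniformly in $L$. Consequently $m_N(p)/N\to f(p)$. The sums $\sum_{k\ge j}c^{ab}_{jk}$ are bounded as well, so $Z_N(p)/N^2\to0$. Dominated convergence in Eqs. (7) and (8) proves Eq. (11).

*Genericity.* Pairs of channels with positive definite Choi matrices form a connected open set of full Lebesgue measure. Each such channel contains an admixture of the completely depolarizing channel and strictly contracts traceless operators. These engines are therefore mixing, and $\chi$ is real analytic on this set.

Let $\Phi_h$ reset to $\mathbb 1/d$, and let $\Phi_c$ reset to a state $\rho_1>0$. Up to constants, $B_1=(U^\dagger H_hU-H_c,\,-U^\dagger H_hU)$, and only $k=1$ contributes to Eq. (A8). This gives

$$
i\chi^{WW}=i\Omega=\mathrm{Tr}\big(\rho_1[H_c,U^\dagger H_hU]\big).
$$

If the commutator is nonzero, so is this expression for a suitable $\rho_1$. By analyticity, $\chi^{WW}$ and $\Omega$ then vanish only on a null set.

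Under repeated measurements, the covariance of two readings is obtained by propagating a bounded traceless operator through the intervening strokes and dephasing maps. On the set just considered it decays exponentially with their separation, so the total variance is $O(N)$.

## Appendix B: Error of the self-calibrating scheme

*A block with given parameters.* Consider $N$ cycles with $\bar p=0$, $\Gamma=C/N$, $\Theta=NS$, and $\|C\|\le\sqrt N$. Write

$$
m_N(p)-\Theta p=Nf+N(\chi-S)p+r(p).
$$

Equation (A5) gives $\mathbb E_p|r|^2\le c(1+\|C\|)^2$. The linear term has covariance $N(\chi-S)C(\chi-S)^T\le N\mathcal E$. Its covariance with $r$ is therefore at most $c\sqrt{N\|\mathcal E\|}\,(1+\|C\|)$. Equation (A6) gives $\mathbb E_p\|Z_N-NZ\|\le c(1+\sqrt{N\|C\|}+\|C\|^2)$. Inserting these bounds into Eqs. (7) and (8), we find

$$
|\langle X\rangle-Nf|\le c(1+\|C\|),\qquad
\Big\|\frac{\mathrm{Cov}\,X}{N}-D-\mathcal E\Big\|\le\frac{c(1+\|\mathcal E\|)(1+\|C\|)}{\sqrt N}. \tag{B1}
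$$

This proves Eq. (12). Since the constants do not depend on the initial state, the estimates may also be used conditionally on earlier readings.

*Calibration.* In each of the first three blocks, $\mathrm{Cov}_p\,p=\mathbb 1/n$ and $\mathbb E_p|p|^4=O(1/n)$. By Eqs. (A5) and (A6), every term of Eq. (8) is $O(n)$, and the mean differs from $n(f+\chi\bar p)$ by $O(\sqrt n)$. Thus the reading $X_{\rm block}$ satisfies

$$
\big\langle|X_{\rm block}-n(f+\chi\bar p)|^2\big\rangle=O(n). \tag{B2}
$$

For $\Delta=\|\hat\chi-\chi\|$, Eq. (14) then gives $\langle\Delta^2\rangle=O(1/(n\varepsilon^2))=O(N^{-1/4})$.

*The last block.* From here on the constants may depend on $G$. Equation (15) implies $\|C\|\le cN^{1/8}$ and $\chi-S=\hat\Omega J/2+(\chi-\hat\chi)$. Since $\det G=1$, we have $JGJ^T=G^{-1}$. Therefore

$$
\mathcal E=\left[\frac{|\hat\Omega|+\delta}{4}+\frac{\hat\Omega^2}{4(|\hat\Omega|+\delta)}\right]G^{-1}+O\Big(\Delta+\frac{\Delta^2}{\delta}\Big).
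$$

The square bracket lies between $|\hat\Omega|/2$ and $|\hat\Omega|/2+\delta/4$, and $|\hat\Omega-\Omega|\le2\Delta$. Averaging over the calibration readings gives

$$
\Big\langle\big\|\mathcal E-\tfrac12|\Omega|G^{-1}\big\|\Big\rangle\le c\Big(\delta+\langle\Delta\rangle+\frac{\langle\Delta^2\rangle}{\delta}\Big)=O(N^{-1/8}). \tag{B3}
$$

*The total reading.* Apply the law of total covariance, conditioning on the calibration readings. By Eqs. (B1) and (B3), the mean conditional covariance is $N'[D+|\Omega|G^{-1}/2+O(N^{-1/8})]$.

The conditional mean of $X$ consists of the three calibration readings and a term $N'f+O(N^{1/8})$. By Eq. (B2), its covariance is $O(N^{1/2})$, and its average is $Nf+O(n\varepsilon)=Nf+O(N^{3/8})$. This proves Eq. (16).

*Back-action.* In each block, the state of the substance is a mixture over $p$ of kicked evolutions, with $\mathbb E_p|p|=O(N^{-1/8})$. The outcome-averaged states at the starts of successive cycles therefore obey $\varrho_{l+1}=F(\varrho_l)+Y_l$. Here $Y_l$ is traceless and has trace norm $O(N^{-1/8})$.

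Iterating this relation and using Eq. (A3) at $p=0$ bounds the distance from the unobserved state by $O(N^{-1/8})$, uniformly in $l$. The at most four kicks within a cycle add a term of the same order. Together with Eq. (16), this verifies conditions (i) and (ii).

## Appendix C: Lower bound for arbitrary monitors

We construct a variation of the heat strokes to which every noninvasive monitor must respond, and bound the response by the noise of its reading. The use of variations with $T^\dagger\dot T=0$ is standard in adaptive channel estimation [19]. The final averaging step follows the van Trees method [20].

*Variation of the strokes.* Fix $u\in\mathbb C^2$, and write $T_2=T_h$ and $T_4=T_c$. For $k=2,4$ put

$$
b_k=\sum_au_aB^a_{k+1},\qquad \dot T_k=(1-T_kT_k^\dagger)(b_k\otimes\mathbb 1)T_k. \tag{C1}
$$

Because $T_k^\dagger\dot T_k=0$, both $(\dot T_2,\dot T_4)$ and $(i\dot T_2,i\dot T_4)$ are smooth tangent vector fields on $\mathcal O$. Denote the derivatives along them by $\partial'$ and $\partial''$, and let $\partial=(\partial'-i\partial'')/2$. Then

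$$
\partial\Lambda_k(\rho)=\mathrm{Tr}_{\rm env}[\dot T_k\rho T_k^\dagger]=b_k\Lambda_k(\rho)-\Lambda_k\big(\Lambda_k^\dagger(b_k)\rho\big),
$$

$$
K_k\equiv\dot T_k^\dagger\dot T_k=\Lambda_k^\dagger(b_k^\dagger b_k)-\Lambda_k^\dagger(b_k^\dagger)\Lambda_k^\dagger(b_k).
$$

The unitary strokes do not contribute to Eq. (4). Comparison with Eqs. (4) and (A7) therefore shows that

$$
\partial f=Zu,\qquad \sum_{k=2,4}\mathrm{Tr}[\rho_kK_k]=u^\dagger Zu. \tag{C2}
$$

*An inequality for finite $N$.* Purify the initial state and all operations of the monitor. The run then ends in a unit vector $\Psi$, on which commuting self-adjoint operators $X^W,X^Q$ are measured.

The vector $\Psi$ is a polynomial in the entries of $T_2$ and $T_4$, without complex conjugates. Its derivatives along the two vector fields are thus $\dot\Psi$ and $i\dot\Psi$. Here $\dot\Psi$ is the sum of the $2N$ vectors in which one heat-stroke isometry $T_k$ is replaced by $\dot T_k$.

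As the engine varies over $\mathcal O$, the vectors $\Psi$ span a finite-dimensional space. It lies in the domain of both $X^a$, because the second moments are finite. Hence $\langle X\rangle$ is smooth, and

$$
\partial\langle X^a\rangle=\langle\Psi|X^a|\dot\Psi\rangle.
$$

In the scalar product of two different terms of $\dot\Psi$, all isometries after the later replacement cancel. What remains contains $T_k^\dagger\dot T_k$ or its adjoint, and vanishes. For the same reason each term is orthogonal to $\Psi$. It follows that

$$
\langle\Psi|\dot\Psi\rangle=0,\qquad \|\dot\Psi\|^2=N\sum_{k=2,4}\mathrm{Tr}[\bar\rho_kK_k],
$$

where $\bar\rho_k$ is the averaged input state appearing in condition (i).

Let $\eta=\sum_au_a(X^a-\langle X^a\rangle)\Psi$. Then $\|\eta\|^2=u^\dagger(\mathrm{Cov}\,X)u$ and $\langle\eta|\dot\Psi\rangle=u^\dagger\partial\langle X\rangle$. The inequality $\|\eta-\dot\Psi\|^2\ge0$ becomes

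$$
u^\dagger\frac{\mathrm{Cov}\,X}{N}u\ \ge\ 2\,\mathrm{Re}\;u^\dagger\frac{\partial\langle X\rangle}{N}-\sum_{k=2,4}\mathrm{Tr}[\bar\rho_kK_k]. \tag{C3}
$$

This holds for every monitor and every $N$.

*The limit of many cycles.* Multiply Eq. (C3) by a smooth function $\phi\ge0$ with compact support in $\mathcal O$, and integrate with the invariant measure. In the first term on the right, move the derivative off $\langle X\rangle$ by partial integration. Condition (ii) and dominated convergence then allow us to replace $\langle X\rangle/N$ by $f$. After integrating back, Eq. (C2) shows that this term tends to $2\int\phi\,u^\dagger Zu$.

By condition (i) and Eq. (C2), the integral of the sum in Eq. (C3) tends to $\int\phi\,u^\dagger Zu$. Hence every noninvasive sequence of monitors satisfies

$$
\liminf_{N\to\infty}\int\phi\;u^\dagger\Big(\frac{\mathrm{Cov}\,X}{N}-Z\Big)u\ \ge\ 0. \tag{C4}
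$$

Suppose that $\mathrm{Cov}\,X/N$ converges boundedly on compact sets to $\mathcal M$. Applying Eq. (C4) to all $\phi$ and to a countable dense set of vectors $u$ gives $\mathcal M\ge Z$ almost everywhere. Since $Z$ is continuous, the inequality also holds at every point of continuity of $\mathcal M$.

The Hermitian matrix $\mathcal M-Z$ has trace $\mathrm{Tr}(\mathcal M-D)$ and determinant $\det(\mathcal M-D)-\Omega^2/4$. Its positivity is therefore equivalent to Eq. (17). For a monitor that reports only the work, the same proof with $u=(1,0)$ gives $\mathcal M^{WW}\ge D^{WW}$.
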